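# Polynomial Inapproximability of Directed Dial-a-Ride from Two-Prover Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the non-preemptive dial-a-ride problem (DaRP), a vehicle of capacity $k$ must carry objects from their sources to their destinations along a shortest route. On $n$ locations, the known worst-case inapproximability factors are $n^{o(1)}$. We prove polynomial lower bounds for two standard versions, the DaRP on directed networks and the DaRP with time windows. For every constant $\kappa$ there is a constant $c>0$ such that a polynomial-time $n^c$-approximation for either version would solve 3SAT with $s$ clauses in time $2^{s/\log^\kappa s}$.

The main ingredient is a proof system for 3SAT with two provers and twenty rounds. For some $L\le s/\log^\kappa s$, it uses $O(L)$ random bits and $O(L)$ bits of communication, and has perfect completeness and soundness error $2^{-\Omega(L)}$. Its error is thus polynomially small in its size, as in the sliding scale conjecture. We obtain it by making the provers commit to a permutation and using this permutation to look up long answers.

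## 1 Introduction

The DaRP models courier services, paratransit and ride sharing. Its approximability is poorly understood. The best algorithms lose a polynomial factor, while the known worst-case reductions establish only subpolynomial factors.

This gap reflects an obstacle in the theory of probabilistically checkable proofs (PCPs). Suppose that a reduction turns a formula with $s$ clauses into an instance of size $2^{O(L)}$, where $L\ll s$. A polynomial gap requires soundness error $2^{-\Omega(L)}$, so a constant fraction of all communicated bits must help to catch a cheating prover. Birthday repetition spends $\log(s/L)$ bits to name each sampled clause and gains only a constant factor from it. Recursive composition pays again at every level. In both cases, the exponent of the gap tends to zero as $s/L$ grows.

We remove this loss for a constant number of rounds and any polylogarithmic ratio $s/L$. Our verifier runs many small tests side by side. Each test needs an answer that is too long to send, but there are far more tests than possible answers. One prover therefore announces only how often each answer occurs. The assignment of answers to tests is a permutation. We show that two provers can commit to it, and apply it to the verifier's data, at a constant cost per bit of data.

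### 1.1 Related Work

**DaRP.** For symmetric metrics, Charikar and Raghavachari [CR98] obtained an $\tilde O(\sqrt k)$-approximation, and Gupta et al. [GHNR10] an $\tilde O(\sqrt n)$-approximation. Chlamtáč [Chl26] reached $n^{0.3+\varepsilon}$, and Zhao and Xiao [ZX26] reached $\tilde O(n^{1/4})$.

The closest lower bounds are also due to Zhao and Xiao, who built on Manurangsi [Man17]. They excluded the ratio $n^{1/(\log\log n)^c}$ under the Exponential Time Hypothesis (ETH), and every ratio $n^{o(1)}$ under Gap-ETH. These bounds hold on stars and hence also on directed networks. Our selection of requests by their probabilities, and our cutting of a route into segments, follow their paper.

**Low-error proofs.** The sliding scale conjecture [BGLR93] asks for constant-query PCPs whose error is polynomially small in their size. Error $2^{-\log^{1-\varepsilon}n}$ is known with constantly many queries [DFKRS11], and polynomially small error with $\operatorname{poly}\log\log n$ queries [DHK15]. For two provers, birthday repetition gives gaps whose exponent vanishes as the compression grows [Din16, MR17].

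**Techniques.** We use the following earlier ideas.

- Running one PCP on many coordinates at once comes from [GLRSW24].
- Our low-degree test adapts the transitivity argument of [RS97] and the conditioning on a point of [BDL17].
- Two-prover commitments originate in [BGKW88].
- Checking table lookups through a permutation is familiar from cryptographic arguments such as [GW20].
- Revealing random coordinates to remove correlations is the pinning method [RT12].
- Masking polynomials is standard in algebraic zero knowledge [BCFGRS17].

### 1.2 Our Results

Our first result is the proof system.

**Theorem 1.** *For every $\kappa>0$ there is $\delta>0$ such that every 3-CNF formula $\psi$ with $s$ clauses can be transformed, in time $2^{O(L)}$ with $\sqrt s\le L\le s/\log^\kappa s$, into a two-prover game with the following properties.*

1. *It has twenty rounds, $O(L)$ random bits and $O(L)$ bits of communication.*
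2. *Its value is $1$ if $\psi$ is satisfiable, and at most $2^{-\delta L}$ otherwise.*

Our second result transfers this gap to routing.

**Theorem 2.** *For every $\kappa>0$ there is $c>0$ such that either of the following polynomial-time algorithms would yield a deterministic $2^{s/\log^\kappa s}$-time algorithm for 3SAT.*

1. *An $x^c$-approximation for the directed DaRP, for $x=n$ or $x=k$.*
2. *An $n^c$-approximation for the DaRP with time windows.*

Thus both problems are polynomially hard to approximate if 3SAT requires time $2^{s/\log^\kappa s}$ for some $\kappa$. This hypothesis is formally weaker than ETH. The distinction matters because Hair and Sahai [HS26] refer to recent refutations of ETH. We have not examined those works, so we state both theorems unconditionally, with explicit running times. A $2^{o(s)}$-time algorithm would not by itself refute the weaker hypothesis.

We do not obtain NP-hardness. Polynomial hardness also remains open for one-round games and for the symmetric DaRP without time windows.

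## 2 Preliminaries

### 2.1 The Routing Problems

An instance of the *directed DaRP* consists of a strongly connected digraph on $n$ vertices with unit arc lengths, a depot, a capacity $k$, and a set of source–destination requests. A route is a closed walk from the depot. It carries every object from its source to its destination without unloading it, and holds at most $k$ objects at a time. We minimize its length.

In the *DaRP with time windows*, the graph is undirected with unit edge lengths, and each pickup and delivery has an allowed time interval. Vehicles of unlimited capacity leave the depot at time zero, move at unit speed, and may wait. We minimize the number of vehicles needed to serve all requests.

### 2.2 Two-Prover Games

A verifier draws coins uniformly from a set $\Omega$ and interacts with two provers, Alice and Bob. In each *round*, it sends one prover a question and receives an answer. Questions may depend on the coins and on all earlier answers. Messages are padded to fixed lengths.

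A prover's *view* is the sequence of its own questions and answers. A *strategy* chooses each answer from the view so far. The *value* is the largest acceptance probability of a pair of strategies. A *run* consists of the coins and the two resulting views. A pair of strategies is consistent with exactly one run for each choice of coins.

### 2.3 Notation and Basic Tools

We write YES and NO for the cases in which $\psi$ is satisfiable and unsatisfiable. Constants may depend on $\kappa$, and $s$ is sufficiently large. Logarithms and entropies have base two, and degrees are total degrees. For strings of equal length, $y\approx_\varepsilon y'$ means that they differ in at most an $\varepsilon$ fraction of positions. Statements marked (∗) are proved in Section 6.

**Lemma 3 ([Din07]; see [Man17, Theorem 2.4]).** *A 3-CNF formula with $s$ clauses can be transformed in polynomial time into one with $s\operatorname{polylog}s$ clauses and bounded occurrence. In YES, the output is satisfiable. In NO, every assignment violates a constant fraction of its clauses.*

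**Lemma 4 (PCPs of proximity [BS08, Din07, Mie09]).** *For every $\eta>0$ there is $\varepsilon>0$ with the following property. A Boolean circuit of size $a$ can be transformed in polynomial time into a 3-CNF formula $\Theta$ with $a\operatorname{polylog}a$ clauses, on the circuit's inputs and auxiliary variables. Every accepted input extends to a satisfying assignment. If an input is $\eta$-far from all accepted inputs, every extension violates at least an $\varepsilon$ fraction of the clauses.*

We also use that the Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ with generators $a_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $a_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ have edge expansion bounded below by a positive constant [Lub94].

## 3 A Game with Long Answers

We first organize the formula into many small parts. We then construct a test that has the required error, but in which one answer is too long.

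### 3.1 The Source Formula

A *word* is a set of variables. A *group* consists of three words $u_1,u_2,u_3$, not necessarily distinct, three bits $b_1,b_2,b_3$, and a possibly empty set of clauses
$$(x_1=b_1)\lor(x_2=b_2)\lor(x_3=b_3),\qquad x_i\in u_i.$$

**Lemma 5 (∗).** *There are constants $\varepsilon_0,\Delta>0$ and a polynomial-time transformation of $\psi$ into a formula $\phi$ with the following properties.*

- *Its variables are partitioned into words of size at most $w=\operatorname{polylog}s$.*
- *Its clauses form $g$ groups, where $\sqrt s\le g\le s/\log^{\kappa+1}s$. Each word occurs in at least one and at most $\Delta$ groups.*
- *In YES, $\phi$ is satisfiable. In NO, every assignment violates a clause in at least $\varepsilon_0g$ groups.*

### 3.2 Polynomials and Questions

Set $t=3\Delta$. For a constant $m\ge t+8$, put
$$M=3m,\qquad h=\lceil w^{1/m}\rceil,\qquad d=6mh.$$
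Let $\mathbb F$ be a prime field of size $q=\operatorname{polylog}s$ with $q\ge\max\{d^{10},2h^m\}$. Let $\mathcal P$ be the set of polynomials of degree at most $d$ in $t+3$ variables. We choose $m$ so large that
$$|\mathcal P|\le q^{(d+1)^{t+3}}\le 2^{\sqrt{\log s}}.\tag{1}$$

**Identities.** Fix $K\subset\mathbb F$ with $|K|=h$, and let $Z(x)=\prod_{a\in K}(x-a)$. Index the variables of each word by points of $K^m$. For a group $e$, let $\chi_e$ be the polynomial of individual degree less than $h$ that indicates its clauses on $K^M$.

In YES, extend the values of each word $u$, padded by zeros, to a polynomial $f_u$ on $\mathbb F^m$ of degree at most $mh$. Successive division by $Z(x_1),\dots,Z(x_M)$ gives polynomials $Q_{e,j}$ of degree at most $d$ such that, for $x=(x^1,x^2,x^3)$,
$$\chi_e(x)\prod_{i=1}^3\bigl(f_{u_i}(x^i)-b_i\bigr)=\sum_{j=1}^M Z(x_j)Q_{e,j}(x).\tag{2}$$
Conversely, take arbitrary polynomials, and set a variable to $1$ exactly when its polynomial has value $1$. This assignment satisfies every group for which (2) holds. In NO, at least $\varepsilon_0g$ of the identities are therefore false.

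**Lanes.** We regard each $f_u$ and $Q_{e,j}$ as a polynomial on $\mathbb F^M$ and write it as a sum of two *shares* of degree at most $d$. The sharing is needed only in Section 5. We index all shares by *lanes* $v\in[\ell]$, so $\ell=\Theta(g)$, and write $F_v$ for the share in lane $v$.

The verifier chooses an independent uniform $x_e\in\mathbb F^M$ for each group. The *check* of $e$ evaluates (2) at $x_e$. It uses the shares of $Q_{e,j}$ at $x_e$ and the shares of $f_{u_i}$ at $(x_e^i,0,0)$. Each lane is used by at most $\Delta$ checks. After repetitions, it has exactly $t$ *opening points* $p_{v,1},\dots,p_{v,t}$.

For each lane, the verifier also chooses a uniform $r_{v,0}\in\mathbb F^M$ and a uniform linearly independent triple $r_{v,1},r_{v,2},r_{v,3}$. Define the affine map $C_v:\mathbb F^{t+3}\to\mathbb F^M$ by
$$C_v(\lambda,\mu)=p_{v,1}+\sum_{i=2}^t\lambda_i(p_{v,i}-p_{v,1})+\sum_{j=0}^3\mu_jr_{v,j}.$$
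There are fixed points $o_1,\dots,o_t$ with $C_v(o_i)=p_{v,i}$.

Finally, the verifier chooses a uniform $\xi_v=(\lambda,\mu)$ subject to $\mu_0\ne0$, and sets $z_v=C_v(\xi_v)$. We write $C,\xi,z$ for the tuples over all lanes. The tuple $z$ is uniform.

### 3.3 Soundness

A *$j$-flat* is a tuple $A=(A_v)$ of $j$-dimensional affine subspaces of $\mathbb F^M$. A polynomial on $A$ is a tuple of polynomials of degree at most $d$ on the $A_v$, evaluated lane by lane. Call a partial function $T:(\mathbb F^M)^\ell\to\mathbb F^\ell$ *$(j,\varepsilon)$-good* if there are polynomials $P_A$ on the $j$-flats with
$$\Pr_{A,\;z\in A}\bigl[T(z)\text{ is defined and }T(z)\approx_\varepsilon P_A(z)\bigr]\ge q^{-\varepsilon\ell}.$$

**Lemma 6 (∗).** *For every $\gamma>0$ there is $\varepsilon>0$ such that every $(3,\varepsilon)$-good function is $(M,\gamma)$-good.*

**Lemma 7.** *There is $\gamma>0$ such that, in NO, for all functions $z\mapsto T(z)\in\mathbb F^\ell$ and $C\mapsto G\in\mathcal P^\ell$, the following event $\mathcal E$ has probability less than $q^{-\gamma\ell}$:*

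1. *$T(z)\approx_\gamma(G_v(\xi_v))_v$, and*
2. *the values $G_v(o_i)$ pass all but at most $\gamma\ell$ checks.*

*Proof.* Fix a constant $\beta>0$ with $(\Delta+1)\beta\ell\le\varepsilon_0g/2$. Let $\varepsilon$ be given by Lemma 6 for $\beta/100$, and put $\gamma=\min\{\varepsilon/2,\beta/100\}$. Suppose that $\Pr[\mathcal E]\ge q^{-\gamma\ell}$.

Restrict $T$ to those $z$ with $\Pr[\mathcal E\mid z]\ge q^{-\gamma\ell}/2$. With probability at least $q^{-\gamma\ell}/2$, the event $\mathcal E$ holds and $z$ lies in the new domain. Fix the points $x_e$ and all coordinates $\lambda,\mu_0$ so as to preserve this bound. Varying $\mu_1,\mu_2,\mu_3$ now describes a uniform $3$-flat, and $z$ is uniform in it. For each flat, fix the best vectors $r_{v,j}$ that produce it. This shows that the restricted function is $(3,\varepsilon)$-good.

Lemma 6 supplies a fixed polynomial tuple $F$. By the choice of the domain, in the original experiment,
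$$\Pr\bigl[\mathcal E\text{ and }T(z)\approx_{\beta/100}F(z)\bigr]\ge q^{-\beta\ell/50}/2.\tag{3}$$

We bound this probability from above. Suppose first that $G_v\ne F_v\circ C_v$ in at least $\beta\ell$ lanes. The two polynomials must then agree at $\xi_v$ in at least $\beta\ell/2$ of these lanes. Since $\xi$ is independent of $C$, the Schwartz–Zippel lemma bounds this probability by $2^\ell(2d/q)^{\beta\ell/2}$.

Otherwise, $F$ itself passes all but $(\gamma+\Delta\beta)\ell\le\varepsilon_0g/2$ checks. Hence at least $\beta\ell$ false identities, of degree at most $4d$, hold at their independent points $x_e$. This has probability at most $2^g(4d/q)^{\beta\ell}$.

Both bounds are at most $q^{-\beta\ell/3}$, which contradicts (3). ∎

## 4 The Two-Prover Game

Lemma 7 has the desired error, but sending $G$ takes $\omega(\ell\log q)$ bits. We replace this answer by a commitment.

### 4.1 Committing to a Permutation

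Consider the following experiment. The strings $\sigma,X\in\{0,1\}^L$ are uniform, $\omega$ has any finite distribution, and all three are independent. Alice returns a string $Y=f(X)\in\{0,1\}^L$.

Two colorings $\mathrm{col},\mathrm{col}':[L]\to[16]$ are determined by $(\omega,\sigma)$, with $\mathrm{col}(j)\le8$ exactly when $\sigma_j=0$. Bob knows $(\omega,\sigma)$. For $a=1,\dots,16$ in order, he is shown $Y$ on $\mathrm{col}^{-1}(a)$ and must then report $X$ on $(\mathrm{col}')^{-1}(a)$. The opening *succeeds* if each color occurs equally often in the two colorings and all reports are correct.

Honest provers succeed by setting $Y=X\circ\Pi$ for a permutation $\Pi$ with $\mathrm{col}'\circ\Pi=\mathrm{col}$. The next proposition gives a converse even for exponentially small success probabilities.

**Proposition 8 (∗).** *For every $\eta>0$ there is $\varepsilon>0$ such that the following holds for large $L$. Let $\mathcal E$ be an event determined by $(\omega,\sigma)$. If $\Pr[\mathcal E\text{ and success}]\ge2^{-\varepsilon L}$, then some fixed permutation $\Pi$ satisfies*
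$$\Pr\bigl[\mathcal E\text{ and }\mathrm{col}'\circ\Pi\approx_\eta\mathrm{col}\bigr]\ge2^{-\eta L}.$$

### 4.2 The Construction

A *record* is a tuple $R=(\xi,T,y_1,\dots,y_t)\in\mathbb F^{t+3}\times\mathbb F\times\mathbb F^t$. It *fits* $P\in\mathcal P$ if $T=P(\xi)$ and $y_i=P(o_i)$ for every $i$.

Choose $\Gamma=\mathrm{SL}_2(\mathbb F_p)$ of order $\Theta(\log q)$ such that $|\Gamma|q^{4t+8}e^{-|\Gamma|/8}<1$. By Hoeffding's inequality and a union bound, there is an encoding $\mathrm{Enc}$ of records by strings in $\{0,1\}^\Gamma$ such that
$$\Pr_{\theta\in\Gamma}\bigl[\mathrm{Enc}(R)_\theta=\mathrm{Enc}(R')_{\theta_0\theta}\bigr]\le\tfrac34
\qquad(R\ne R',\ \theta_0\in\Gamma).\tag{4}$$
We find one by exhaustive search in time $2^{\operatorname{polylog}s}$.

A *cell* is a pair in $[\ell]\times\Gamma$, and $\Gamma$ acts on cells by right multiplication. The number of cells is
$$L=\ell|\Gamma|=\Theta(\ell\log q),$$
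which lies in the range claimed in Theorem 1. The verifier draws $C,\xi$ and uniform strings $X,\sigma\in\{0,1\}^L$, and proceeds as follows.

1. Bob receives $z$ and returns $T\in\mathbb F^\ell$.
2. Alice receives $C$ and returns the multiplicities of a multiset of $\ell$ elements of $\mathcal P$. List them in a fixed order as $P_1,\dots,P_\ell$, and call their indices *slots*.
3. Alice receives $X$ and returns $Y\in\{0,1\}^L$.
4. Bob receives $C,\xi,\sigma$. He returns values $y_{v,i}$ for all opening points, a record $R'_j$ for each slot $j$, and a string $\sigma'\in\{0,1\}^L$.
5. Put $R_v=(\xi_v,T_v,y_{v,1},\dots,y_{v,t})$ and
$$\mathrm{col}(v,\theta)=\bigl(\sigma(v,\theta),\,\sigma(v,\theta a_1),\,\sigma(v,\theta a_2),\,\mathrm{Enc}(R_v)_\theta\bigr).$$
Order the sixteen colors lexicographically. Define $\mathrm{col}'$ in the same way from $\sigma'$ and the $R'_j$. Run the sixteen opening rounds of Section 4.1 with Bob.

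The verifier accepts if the values $y_{v,i}$ pass all checks, every $R'_j$ fits $P_j$, and the opening succeeds.

There are twenty rounds. By (1), Alice's first answer has $o(L)$ bits. The coins and all other messages have $O(L)$ bits.

### 4.3 Completeness and Soundness

*Proof of Theorem 1.*

**YES.** Bob returns $T_v=F_v(z_v)$. Given $C$, both provers compute $G_v=F_v\circ C_v$. Alice announces this multiset, and both use the same bijection $\pi$ with $P_{\pi(v)}=G_v$. Alice sets $Y(v,\theta)=X(\pi(v),\theta)$. Bob returns
$$y_{v,i}=G_v(o_i),\qquad R'_{\pi(v)}=R_v,\qquad \sigma'(\pi(v),\theta)=\sigma(v,\theta).$$
Each opening round shows him exactly the bits that he must report. The verifier always accepts.

**NO.** Let $\eta>0$ be a small constant, and take $\varepsilon\le\eta$ from Proposition 8. Suppose that some strategies win with probability at least $2\cdot2^{-\varepsilon L}$. Then at least a $2^{-\varepsilon L}$ fraction of the choices of $C$ have conditional winning probability at least $2^{-\varepsilon L}$.

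Fix such a $C$. This also fixes $P_1,\dots,P_\ell$. Apply Proposition 8 with $\omega=\xi$. We obtain $\Pi$ such that, with probability at least $2^{-\eta L}$, all checks pass, all slot records fit, and $\mathrm{col}'\circ\Pi\approx_\eta\mathrm{col}$.

We first show that $\Pi$ nearly respects lanes. For $i\in\{1,2\}$, let $E_i$ be the set of cells $x$ with $\Pi(xa_i)\ne\Pi(x)a_i$. Put $x'=\Pi^{-1}(\Pi(x)a_i)$. If $\mathrm{col}'\circ\Pi$ and $\mathrm{col}$ agree at both $x$ and $x'$, then
$$\sigma(xa_i)=\sigma'(\Pi(x)a_i)=\sigma(x').$$
On our event, this equality fails for at most $2\eta L$ cells $x$.

The pairs $\{xa_i,x'\}$ with $x\in E_i$ form a multigraph of maximum degree two, so at least $|E_i|/3$ of them are disjoint. If $|E_i|>24\eta L$, the equality holds on at least three quarters of these disjoint pairs with probability at most $e^{-|E_i|/24}<2^{-\eta L}$. Hence $|E_i|\le24\eta L$.

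Write $\Pi(v,\theta)=(j,\theta_0\theta)$, and label the cell $(v,\theta)$ by $(j,\theta_0)$. The label is unchanged along the edge from $x$ to $xa_i$ unless $x\in E_i$. Apply edge expansion to every label class of a lane except a largest one. In total, only $O(\eta L)$ cells lack the most frequent label of their lane. Thus all but $O(\eta\ell)$ lanes $v$ have one label $(j(v),\theta_v)$ on at least $90\%$ of their cells.

Set $G_v=P_{j(v)}$ for these lanes, and choose $G_v$ arbitrarily for the others. This tuple depends only on $C$.

On our event, all but $10\eta\ell$ lanes have color mismatches in at most $10\%$ of their cells. In all but $O(\eta\ell)$ lanes, $\mathrm{Enc}(R_v)$ therefore agrees with a translate of $\mathrm{Enc}(R'_{j(v)})$ in at least $80\%$ of its positions. By (4), $R_v=R'_{j(v)}$, so $R_v$ fits $G_v$.

Consequently, the two conditions of Lemma 7 hold with $O(\eta)$ in place of $\gamma$, with overall probability at least $2^{-2\eta L}$. Since $L=\Theta(\ell\log q)$, this contradicts Lemma 7 for small $\eta$. We may take $\delta=\varepsilon/2$. ∎

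## 5 Inapproximability of the DaRP

A route must serve every request. As in [ZX26], we therefore need requests that can all be covered by few honest solutions, and we must select them without knowing a solution.

### 5.1 Run Probabilities

Call $C$, and any coins containing it, *generic* if the following two conditions hold.

- For each word $u$, the affine hull $V_u\subseteq\mathbb F^m$ of its opening points misses $K^m$.
- For each pair of shares, their eight vectors $r_{v,j}$ are linearly independent modulo the direction space of the affine hull of their opening points.

Expose the points $x_e^i$ one at a time. Each new point makes its hull meet $K^m$ with conditional probability at most $h^m/q\le1/2$. Given all points, the second condition holds independently for each pair with probability at least $1/2$. Thus a $2^{-O(\ell)}$ fraction of the coins is generic.

**Lemma 9.** *In time $2^{O(L)}$, we can compute numbers $p(\tau)\ge0$ for the accepting runs $\tau$ with generic coins. For each such choice of coins, they sum to one. In YES, there is a distribution on strategy pairs under which $\tau$ is consistent with the pair with probability exactly $p(\tau)$.*

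*Proof.* In YES, randomize the honest strategies as follows.

- Choose each $f_u$ uniformly among the extensions of degree at most $mh$.
- Add $\sum_iA_{e,ij}Z(x_i)$ to $Q_{e,j}$, where $A_e$ is a uniform alternating matrix over $\mathbb F$. This preserves (2).
- Choose the first share of each polynomial uniformly among the polynomials of degree at most $d$.
- For each $C$, choose $\pi$ uniformly among the permitted bijections.

Fix a generic $C$. We describe the distribution of $G$ in three steps, none of which uses the satisfying assignment.

First, since $q>h^m$, some affine function $\lambda$ vanishes on $V_u$ and nowhere on $K^m$. Interpolate the values of the word divided by $\lambda$, and multiply the result by $\lambda$. This gives an extension of degree at most $mh$ that vanishes on $V_u$. Thus the restrictions $f_u|_{V_u}$ are independent and have the same distributions as for all-zero words.

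Second, $\zeta=(Z((x_e)_j))_j$ is a nonzero vector, and $A_e\zeta$ is uniform on $\zeta^\perp$. Given the $f_u$, the vectors $(Q_{e,j}(x_e))_j$ are therefore independent and uniform among the solutions of their checks.

Third, consider two shares whose maps $C_v$ have images $D'$ and $D''$. Let $V$ be the hull of their opening points. By genericity, some affine projection $\varphi$ onto $D''$ maps $D'$ into $V$. If two possible sums differ by a polynomial $E$ that vanishes on $V$, then $E\circ\varphi$ equals $E$ on $D''$ and vanishes on $D'$. Shifting the first share by $E\circ\varphi$ shows that the joint distribution of the two restricted shares depends only on their sum on $V$.

These three steps define a distribution on $G$ for every input formula, and $G$ always passes all checks. Draw $G$ and $\pi$ in this way, and follow the honest instructions with $T_v=G_v(\xi_v)$. Let $p(\tau)$ be the probability of obtaining $\tau$ on its coins.

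It remains to compute this number. If $\tau$ announces multiplicities $n_P$, then
$$p(\tau)=\frac1{\prod_Pn_P!}\sum_\pi\Pr\bigl[G_v=P_{\pi(v)}\text{ for all }v\bigr].$$
The sum ranges over the bijections that carry each lane's record and its parts of $\sigma,Y$ to a slot's record and its parts of $\sigma',X$. For these bijections, the opened values are those of $\tau$ and pass all checks. Each summand is then a product with one factor per pair of shares. Each factor can be computed by enumeration in time $2^{\operatorname{polylog}s}$. A dynamic program over the subsets of used slots evaluates the sum. ∎

### 5.2 The Graph and Request Construction

**Graph.** For each partial view of a prover, we define a gadget recursively. The gadget of a complete view is a single vertex.

For any other view, form one block for each possible next question. The block has an entry vertex and an exit vertex. Between them, place in parallel the gadgets of the extended views for all possible answers. Join the blocks in series.

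A path through the gadget of the empty view specifies a strategy, and visits exactly the complete views consistent with that strategy. Every strategy arises in this way.

Place Alice's gadget before Bob's, and let the first vertex be the depot. The resulting graph is layered and has $n=2^{O(L)}$ vertices. Add an arc from its last vertex to the depot. Every closed walk from the depot is now a sequence of *passes* of equal length, and each pass specifies a pair of strategies.

**Selecting requests.** Sort the positive probabilities in Lemma 9 as $p_1\ge p_2\ge\cdots$. Choose $m_0$ maximizing $m_0p_{m_0}$, and put $p_*=p_{m_0}$. For each of the first $m_0$ runs, create a request from Alice's view to Bob's view. Set $k=|\Omega|=2^{O(L)}$.

There are $2^{O(L)}$ runs, and $p_i\le m_0p_*/i$ for every $i$. Summing over $i$ gives
$$m_0p_*\ge\frac{2^{-O(\ell)}k}{O(L)}=2^{-o(L)}k.\tag{5}$$

### 5.3 Completing the Reductions

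*Proof of Theorem 2.* We use the construction with $\kappa+1$ in place of $\kappa$.

**YES.** A random honest pass visits both ends of each request with probability at least $p_*$. By a union bound, some
$$N_{\rm YES}=\lceil(1+\ln m_0)/p_*\rceil=O(L/p_*)$$
passes cover all requests. A pass is consistent with at most $k$ runs, and it visits all sources before all destinations. These passes form a feasible route.

**NO.** Put $\mu=2^{-\delta L}$ and $D=\lfloor\mu^{-1/2}\rfloor$. Cut a feasible route with $N$ passes into segments of $D$ passes, the last possibly shorter.

A segment with $D'\le D$ passes contains $D'$ strategies for each prover. By Theorem 1, at most $(D')^2\mu k\le D'k/D$ requests are both picked up and delivered within it. Every other request is on board at one of at most $N/D$ cuts. Hence $m_0\le2kN/D$, and (5) gives
$$N\ge2^{\delta L/2-o(L)}/p_*\ge2^{\delta L/3}N_{\rm YES}.$$

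Since $n,k\le2^{O(L)}$, an $x^c$-approximation distinguishes the two cases for a small constant $c>0$. The total running time is $2^{O(L)}\le2^{s/\log^\kappa s}$.

**Time windows.** Delete the return arc and forget all directions. Allow service at a vertex of layer $i$ only at time $i$. A vehicle that leaves the depot at time zero can meet such times only by moving forward one layer per step. Its services therefore lie on one pass.

In YES, $N_{\rm YES}$ vehicles suffice. In NO, each vehicle serves at most $\mu k$ requests, so (5) shows that at least $2^{\delta L-o(L)}N_{\rm YES}$ vehicles are needed. The same argument completes the proof. ∎

## 6 Omitted Proofs

### 6.1 Proof of Lemma 5

Apply Lemma 3 to obtain a formula with $s'\ge s$ clauses. Pack its variable occurrences into $a=\Theta(s'/w)$ *variable bins*, keeping all occurrences of a variable together. Pack them also into $a$ *clause bins*, keeping each clause together. Add dummy occurrences until every bin has size $w$.

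The occurrences are the edges of a $w$-regular bipartite multigraph on the bins. Decompose it into perfect matchings $\pi_1,\dots,\pi_w$. Give each variable bin a word $A_i$ and each clause bin a word $B_i$, with one bit for each matching.

One *local set* of clauses for each $A_i$ requires occurrences of the same variable to be equal. One local set for each $B_i$ requires its clauses to hold. It remains to enforce, approximately,
$$A_i[j]=B_{\pi_j(i)}[j].\tag{6}$$

Fix a binary code $E$ for $[a]$ with constant relative distance, length $\lambda=\operatorname{polylog}a$, and polylogarithmic-size encoding and decoding circuits. Consider a circuit with $a$ input blocks. It accepts exactly when block $i$ consists of $\lambda$ copies of a bit $x_i$, $\lambda$ copies of a bit $y_i$, and $E(\pi(i))$, where $\pi$ is a permutation and $x_i=y_{\pi(i)}$ for all $i$. A sorting network gives such a circuit of size $a\operatorname{polylog}a$. Let $\Theta$ be its formula from Lemma 4, for a small constant $\eta$.

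For each $j\in[w]$, take a copy of $\Theta$ with $x_i=A_i[j]$, $y_i=B_i[j]$ and $\pi=\pi_j$, and simplify the constants. The $w$ copies of an auxiliary variable form a new word. The $w$ copies of a clause form a *tester set*. Repeat the local sets until each kind makes up at least a third of all sets. Every set involves at most three words, and completeness is clear.

Suppose that an assignment violates less than an $\varepsilon'$ fraction of the sets, where $\varepsilon'$ is small in terms of $\eta$. Then the input of every copy of $\Theta$ is $\eta$-close to an accepted input, and so equals it in all but $O(\eta a)$ blocks. Equation (6) holds whenever blocks $i$ and $\pi_j(i)$ are among the equal ones. It thus fails for only $O(\eta aw)$ occurrences.

Violated local sets contain $O(\varepsilon'aw)$ occurrences. Reading the variables from the words $A_i$ therefore violates only $O((\eta+\varepsilon')s')$ clauses. For small constants, this is impossible in NO.

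Next, give each set private copies of its words. Connect the copies of each word by sets of equality clauses along a constant-degree expander. This standard degree reduction changes the size and the gap by constant factors independent of the word length [Din07, Lemma 4.1]. Finally, pad short clauses by repeating literals, and split each set into constantly many groups according to its triple of words and its signs.

We obtain $g=(s'/w)\operatorname{polylog}s$ groups, where the exponent does not depend on $w$. A sufficiently large power of $\log s$ for $w$ proves the lemma. ∎

### 6.2 Proof of Lemma 6

It suffices to pass from dimension $j-1$ to dimension $j$, for $4\le j\le M$, with a new parameter that tends to zero with $\varepsilon$. For at least a $q^{-\varepsilon\ell}/2$ fraction of the $j$-flats, the agreement inside the flat is at least $q^{-\varepsilon\ell}/2$. After doubling $\varepsilon$, we may thus work in $(\mathbb F^j)^\ell$, with polynomials $P_A$ on tuples of hyperplanes and agreement at least $\rho=q^{-\varepsilon\ell}$. Put $\beta=\sqrt\varepsilon$.

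**Choosing a point.** Call $A$ *rich* if its own agreement is at least $\rho/2$. Let $\mathcal N(z)$ consist of the rich $A\ni z$ with $P_A(z)\approx_\varepsilon T(z)$. Its density $\mu(z)$ among all $A\ni z$ has expectation at least $\rho/2$.

Two polynomials on hyperplanes of $\mathbb F^j$ *conflict* if they differ on the intersection. Choose $z$ uniformly and $A,A'\ni z$ independently. Given $A,A'$, the point $z$ is uniform in their intersection. The probability that both lie in $\mathcal N(z)$ and conflict in at least $\beta\ell$ lanes is therefore at most
$$2^\ell(d/q)^{\beta\ell/2}\le q^{-\beta\ell/3}.$$
Let $b(z)$ be this probability conditioned on $z$. Since $\mathbb E[\mu(z)^2-b(z)/\beta]>\rho^2/8$, we can fix $z$ with $\mu(z)\ge\rho/3$ and $b(z)\le\beta\mu(z)^2$. Two independent members of $\mathcal N(z)$ then conflict in at most $2\beta\ell$ lanes in expectation.

**Decoding one lane.** Let $\nu_v$ be the distribution of $(A_v,P_{A,v})$ for uniform $A\in\mathcal N(z)$. Let $D_v$ be the relative entropy of $A_v$ with respect to a uniform hyperplane through $z_v$. By superadditivity,
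$$\sum_vD_v\le\log(3/\rho)\le2\varepsilon\ell\log q.$$
In all but $4\sqrt\beta\,\ell$ lanes, we have $D_v\le\beta\log q$, and two samples from $\nu_v$ conflict with probability at most $\sqrt\beta$. Fix such a lane.

Call a family of hyperplanes through $z_v$ *small* if it contains at most a $q^{-1/2}$ fraction of them. Its $\nu_v$-probability is at most $(D_v+1)/(\frac12\log q)\le3\beta$. Call a sample *central* if it conflicts with another sample with probability at most $1/3$. Central samples have probability at least $1-3\sqrt\beta$.

No two central samples conflict. Otherwise, their difference is nonzero on the intersection $B$ of their hyperplanes, and vanishes on at most $d$ hyperplanes of $B$. A sample that agrees with both must contain one of these. Each has codimension at most three, so at most $d(q^2+q+1)$ hyperplanes qualify, out of at least $q^3$. This family is small, yet it must have probability at least $1/3$.

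Greedily choose central samples $(A_0,P_0),\dots,(A_d,P_d)$ such that any three of their equations $\lambda_i$ are linearly independent. This is possible because the at most $(d+1)^2(q+1)$ excluded hyperplanes form a small family.

Suppose that $F_v$ has degree at most $d$ and agrees with $P_0,\dots,P_{i-1}$. On $A_i$, the difference $P_i-F_v$ is divisible by $\lambda_0\cdots\lambda_{i-1}$. Extend the quotient to $\mathbb F^j$, multiply it by this product, and add the result to $F_v$. The degree stays at most $d$. By induction, $F_v$ agrees with all $d+1$ samples.

Any central sample outside the excluded family agrees with $F_v$ on $d+1$ distinct hyperplanes of its domain. It is therefore the restriction of $F_v$. Hence $F_v$ explains all but $6\sqrt\beta$ of the mass of $\nu_v$.

**Combining the lanes.** Choose $F_v$ arbitrarily in the remaining lanes. For at least half of the $A\in\mathcal N(z)$, we have $P_{A,v}=F_v|_{A_v}$ in all but $20\sqrt\beta\,\ell$ lanes. These $A$ are rich. For uniform $A\ni z$ and uniform $z'\in A$, it follows that
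$$\Pr\bigl[T(z')\approx_{\varepsilon+20\sqrt\beta}F(z')\bigr]\ge\rho^2/12.$$

The lanes of $z'$ are independent. In each lane, the point $z_v$ has probability $q^{1-j}$, and every other point has probability at most $q^{-j}$. The event that $z'_v=z_v$ in more than $\beta\ell$ lanes has probability at most $2^\ell q^{-3\beta\ell}\le\rho^2/24$. Outside this event, the density of $z'$ relative to the uniform distribution is at most $q^{\beta\ell}$. The agreement on uniform points is thus at least $q^{-\beta\ell}\rho^2/24$, as required. ∎

### 6.3 Proof of Proposition 8

We first prove that certain entropy bounds force one string to be close to a rearrangement of another. We then derive these bounds from a successful opening.

For random strings $X,Y\in\{0,1\}^L$, define
$$\Phi(\alpha,\beta)=\mathbb E_{S,T}\,H(X_S,Y_T),$$
where $S$ and $T$ contain each position independently with probabilities $\alpha$ and $\beta$.

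**Lemma 10.** *For every $\eta>0$ there is $\delta>0$ such that the following holds for large $L$. Suppose that*
$$H(X),H(Y)\ge(1-\delta)L,\qquad\Phi(\alpha,\tfrac12)\le\left(\tfrac{1+\alpha}2+\delta\right)L\quad\text{for all }\alpha.$$
*Then $\Pr[Y=(X\circ\Pi)\oplus e]\ge2^{-\eta L}$ for some permutation $\Pi$ and some string $e$.*

*Proof.* Put $p=\delta^{1/4}$. In this proof, $o(1)$ refers to $\delta\to0$.

**The entropy profile.** By submodularity, $\Phi(\alpha,\beta)-(\alpha+\beta-\alpha\beta)L$ is concave in $\beta$. It is at least $-\delta L$ at $\beta=0$ and $\beta=1$, and at most $\delta L$ at $\beta=1/2$. Its absolute value is therefore at most $3\delta L$ everywhere. Hence $\Psi(a,b)=\Phi(1-e^{-a},1-e^{-b})$ satisfies
$$\Psi(a,b)=(1-e^{-a-b})L+O(p^4L).$$

Think of each position of $X$ as being revealed at rate one for time $a$, and each position of $Y$ for time $b$. Condition on the revealed positions and their values. In this conditional distribution, let $U_i$ be the entropy of a bit, $I_{ij}$ the mutual information of two bits, and $c_{ij}$ the covariance of their $\pm1$ versions. The indices $i,i'$ refer to $X$, and $j,j'$ to $Y$. Differentiation gives
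$$\partial_a\Psi=\mathbb E\sum_iU_i,\qquad
-\partial_a^2\Psi=\mathbb E\sum_{i,i'}I_{ii'},\qquad
-\partial_a\partial_b\Psi=\mathbb E\sum_{i,j}I_{ij},$$
where $I_{ii}=U_i$. In particular, $\Psi$ is concave in $a$. Difference quotients with step $p^2$ then give $\partial_a\Psi=e^{-a-b}L+O(p^2L)$ for $a\ge p$.

From now on, expectations include a uniform choice of $(a,b)\in[p,2p]^2$. Integrating the derivative formulas yields
$$\mathbb E\sum_i(1-U_i)=O(pL),\qquad
\mathbb E\sum_{i\ne i'}I_{ii'}=O(pL),\qquad
\mathbb E\sum_{i,j}I_{ij}\ge(1-O(p))L.\tag{7}$$
The first bound also holds at each fixed point of the square. The first two bounds hold for $Y$ as well.

**Covariances.** For any two families of random variables, their covariance matrices satisfy
$$\|\Sigma_{XY}\|_F^2\le\|\Sigma_{XX}\|_F\,\|\Sigma_{YY}\|_F.\tag{8}$$
Indeed, write $\Sigma_{XX}=AA^{\mathsf T}$, $\Sigma_{YY}=BB^{\mathsf T}$ and $\Sigma_{XY}=AB^{\mathsf T}$, and apply Cauchy–Schwarz to $\langle A^{\mathsf T}A,B^{\mathsf T}B\rangle$. Pinsker's inequality gives $c_{ii'}^2\le2I_{ii'}$. Thus (7) and (8) imply
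$$\mathbb E\sum_{i,j}c_{ij}^2\le(1+O(p))L.\tag{9}$$

Call a bit *exceptional* if its entropy is below $1-\sqrt p$, or if its covariance with another bit of the same string has absolute value at least $1/2$. By (7), there are $O(\sqrt p\,L)$ exceptional bits in expectation. Apply (8) to the exceptional bits of one string and all bits of the other. It shows that pairs with an exceptional end contribute only $O(p^{1/4}L)$ to (9).

**Discarding exceptional bits.** Put $\theta=p^{1/20}$. Revealing $Y_j$ lowers $U_i$ by $I_{ij}$ in expectation. By concavity of $\min\{\cdot,\theta\}$, at fixed $(a,b)$ we have
$$\partial_b\,\mathbb E\min\{U_i,\theta\}\le-\mathbb E\Bigl[\mathbf 1_{\{U_i\le\theta\}}\sum_jI_{ij}\Bigr].$$
Integrate over $b\in[p,2p]$, and use $\theta-\min\{U_i,\theta\}\le2\theta(1-U_i)$. Pairs with $U_i\le\theta$ then contribute $O(\theta L)$ to the last sum in (7). The same holds for pairs with $U_j\le\theta$.

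A $\pm1$ variable with entropy $U$ has variance at least $U^2$. For all other pairs, the $\chi^2$ bound on mutual information therefore gives $I_{ij}\le2c_{ij}^2/\theta^4$. Those with an exceptional end contribute $O(p^{1/4}L/\theta^4)=o(L)$.

Call a pair *ordinary* if neither end is exceptional. We have proved
$$\mathbb E\sum_{\text{ordinary}}I_{ij}\ge(1-o(1))L.\tag{10}$$

**Finding a matching.** For two unbiased bits with covariance $c$,
$$\frac I{c^2}=\sum_{r\ge1}\frac{c^{2r-2}}{2r(2r-1)\ln2}.$$
This function increases strictly with $|c|$ and equals one at $|c|=1$. The ratio $I/c^2$ extends continuously to the compact set of joint distributions whose two means lie in $[-1/2,1/2]$. The formula therefore holds up to an additive $o(1)$ for all ordinary pairs.

Fix a small $\zeta\le1/20$. Call an ordinary pair *strong* if $|c_{ij}|\ge1-\zeta$. Comparing (9) with (10) shows that the other ordinary pairs contribute only $o(L)$ to (10). Since $I_{ij}\le1$, the expected number of strong pairs is at least $(1-o(1))L$.

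Strong pairs form a matching. If two of them shared an end, the triangle inequality would give their other ends a covariance of absolute value at least $(1-\zeta)^2-4\zeta\ge1/2$, and these ends would be exceptional.

On a strong pair, $Y_j$ equals a fixed choice of $X_i$ or its complement, except with probability $\zeta/2+o(1)$. Extend the matching to a permutation. For small $\delta$, we can fix the revealed positions so that their number plus the expected number of wrongly predicted bits is at most $\zeta L$.

With probability at least $1/2$, there are at most $2\zeta L$ errors. There are at most $2^{(\zeta+H_2(2\zeta))L}$ choices for the revealed values and such an error pattern, where $H_2$ is binary entropy. Fix the most likely choice, and absorb the complements and errors into $e$. Taking $\zeta$ small proves the lemma. ∎

*Proof of Proposition 8.* Put $\rho=2^{-\varepsilon L}$. Let $\mathcal X$ contain the strings $x$ for which $\mathcal E$ and success have conditional probability at least $\rho/2$. Its density is at least $\rho/2$. We first take $X$ uniform in $\mathcal X$, with $Y=f(X)$.

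**Entropy bounds.** For each $x\in\mathcal X$, with probability at least $\rho/4$ over $\omega$, the opening succeeds for at least a $\rho/4$ fraction of the strings $\sigma$. By sampling and a union bound, one list of $\lceil4L/\rho\rceil$ values contains such an $\omega$ for every $x\in\mathcal X$.

Let $\sigma$ be uniform and independent of $X$. Let $\sigma^*$ be a nearest string on which the opening succeeds for $X$ and its listed $\omega$, and let $D$ be the set where $\sigma$ and $\sigma^*$ differ. Concentration on the Boolean cube gives $\mathbb E|D|=O(\sqrt\varepsilon\,L)$.

Define the *advice* to consist of the index of $\omega$, the set $D$, and $Y_D$. Its entropy is at most $\delta'L$, where $\delta'\to0$ as $\varepsilon\to0$ and $L\to\infty$.

From $\sigma$, the advice and $Y$, we can simulate all of Bob's rounds on $(\omega,\sigma^*)$ and recover $X$. Hence
$$H(Y)\ge H(X)-\delta'L\ge(1-\varepsilon-\delta')L-1.$$

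Now put $T=\sigma^{-1}(0)$. From $\sigma$, the advice and $Y_T$, we can simulate the first eight rounds. We recover $X$ on a known set $S^*$ of size at least $|T|-|D|$. For an independent set $S$ of density $\alpha$, it follows that
$$\Phi(\alpha,\tfrac12)\le\delta'L+\mathbb E|T|+\alpha\,\mathbb E(L-|S^*|)
\le\Bigl(\tfrac{1+\alpha}2+\delta'+O(\sqrt\varepsilon)\Bigr)L.$$

For small $\varepsilon\le\eta/200$, Lemma 10 applies with parameter $\eta/100$ and supplies $\Pi$ and $e$. Return to uniform $X\in\{0,1\}^L$. The event that $\mathcal E$ holds, the opening succeeds, and $Y=(X\circ\Pi)\oplus e$ has probability at least
$$(\rho/2)^2\,2^{-\eta L/100}\ge2^{-\eta L/50}/4.\tag{11}$$

**Binding.** Fix $(\omega,\sigma)$ for which the color counts agree but $\mathrm{col}'\circ\Pi\not\approx_\eta\mathrm{col}$. Let $T_a$ and $S_a$ be the positions of the first $a$ colors under $\mathrm{col}$ and $\mathrm{col}'$.

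Each mismatched position is mapped into $S_a\triangle\Pi(T_a)$ for some $a\le15$. Since $|S_a|=|T_a|$, some $a$ satisfies $|S_a\setminus\Pi(T_a)|\ge\eta L/30$.

When $Y=(X\circ\Pi)\oplus e$, Bob's first $a$ reports are a fixed function of $X_{\Pi(T_a)}$. He must therefore guess at least $\eta L/30$ independent uniform bits. All such choices of $(\omega,\sigma)$ together contribute at most $2^{-\eta L/30}$ to the event in (11). The remaining probability is at least $2^{-\eta L}$, which proves the proposition. ∎

## References

- [BCFGRS17] E. Ben-Sasson, A. Chiesa, M. Forbes, A. Gabizon, M. Riabzev, N. Spooner. On probabilistic checking in perfect zero knowledge. arXiv:1610.03798.
- [BDL17] A. Bhangale, I. Dinur, I. Livni Navon. Cube vs. cube low degree test. ITCS 2017.
- [BGKW88] M. Ben-Or, S. Goldwasser, J. Kilian, A. Wigderson. Multi-prover interactive proofs: how to remove intractability assumptions. STOC 1988.
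- [BGLR93] M. Bellare, S. Goldwasser, C. Lund, A. Russell. Efficient probabilistically checkable proofs and applications to approximation. STOC 1993.
- [BS08] E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. SIAM J. Comput., 2008.
- [Chl26] E. Chlamtáč. An $n^{0.3+\varepsilon}$-approximation for Steiner $k$-Forest. arXiv:2610.09932.
- [CR98] M. Charikar, B. Raghavachari. The finite capacity dial-a-ride problem. FOCS 1998.
- [DFKRS11] I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra. PCP characterizations of NP: toward a polynomially-small error-probability. Comput. Complexity, 2011.
- [DHK15] I. Dinur, P. Harsha, G. Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. STOC 2015.
- [Din07] I. Dinur. The PCP theorem by gap amplification. J. ACM, 2007.
- [Din16] I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC, 2016.
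- [GHNR10] A. Gupta, M. Hajiaghayi, V. Nagarajan, R. Ravi. Dial a ride from $k$-forest. ACM Trans. Algorithms, 2010.
- [GLRSW24] V. Guruswami, B. Lin, X. Ren, Y. Sun, K. Wu. Parameterized inapproximability hypothesis under ETH. STOC 2024.
- [GW20] A. Gabizon, Z. Williamson. plookup: a simplified polynomial protocol for lookup tables. IACR ePrint, 2020.
- [HS26] I. Hair, A. Sahai. Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more. arXiv:2612.12869.
- [Lub94] A. Lubotzky. *Discrete Groups, Expanding Graphs and Invariant Measures*. Birkhäuser, 1994.
- [Man17] P. Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. STOC 2017.
- [Mie09] T. Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. Ann. Math. Artif. Intell., 2009.
- [MR17] P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. ICALP 2017.
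- [RS97] R. Raz, S. Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
- [RT12] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
- [ZX26] J. Zhao, M. Xiao. Approximation and inapproximability of non-preemptive dial-a-ride. arXiv:2610.30021.
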